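\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Obstructions to expansion at all scales}
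\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini conjectured that the balls of an infinite Cayley graph never form a family of expanders. We prove this for classes of groups and graphs which do contain expanders, so that the known argument through property A is unavailable. We show that if all balls of an infinite bounded degree graph are uniform expanders, then their maximal volume exceeds the pure exponential of the same rate by a factor tending to infinity, and by a power of the radius for most radii. In particular, the conjecture holds for all Cayley graphs of purely exponential growth. We also prove it, for every finite generating set, for lacunary hyperbolic groups and for all groups built by extensions and directed unions from acylindrically hyperbolic groups, groups with positive first $\ell^2$-Betti number, and groups which coarsely embed into Hilbert space. We do not settle the conjecture for arbitrary groups.
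\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntro}

Expanders are finite graphs of bounded degree in which every set of at most half of the vertices has a boundary proportional to its size. They come in sequences, and one may ask whether a single infinite graph can have this property around every vertex and at every scale. Nonamenability is not enough: a regular tree of degree at least three is nonamenable, but each of its balls falls into large pieces when the center is removed.

Benjamini conjectured that there is no infinite Cayley graph whose balls are uniform expanders (\cite{Benjamini1998}), and later made the same conjecture for all infinite connected graphs of bounded degree (see \cite[Section 3]{BenjaminiKozma} and \cite[Conjecture 1.1]{FraczykvanLimbeek}). Versions for finite graphs and for spheres can be found in \cite{BenjaminiFraczyk,BenjaminiHaslegrave}. It is essential that all centers are allowed, since Benjamini and Kozma constructed a graph whose balls around one distinguished vertex are uniform expanders (\cite{BenjaminiKozma}).

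Two kinds of positive results are known to us. Firstly, the conjecture holds for graphs which have no room for expanders anywhere. This is the case for graphs with property A, hence for Cayley graphs of exact groups (\cite{BrodzkiEtAl}; see the discussion in \cite[Section 1]{FraczykvanLimbeek}), and more generally for graphs which coarsely embed into Hilbert space. This says nothing about the groups of Gromov and Osajda (\cite{Gromov2003,Osajda2020}), which contain expanders. Secondly, Fr\k{a}czyk and van Limbeek proved, for all bounded degree graphs, the analogous statement in which the uniform measures on balls are replaced by heat kernels (\cite[Theorem 1.4]{FraczykvanLimbeek}). Their proof rests on the amenability of Poisson boundaries and does not apply to balls.

Here we work with the balls themselves, and we find obstructions which persist in the presence of expanders. They come from the way in which different balls overlap. Our results fall short of a complete solution: the conjecture for Cayley graphs is proved only under the hypotheses described below.

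\subsection{Expanders at all scales}
Throughout, a \emph{graph} is infinite, connected, and of bounded degree, and $D$ denotes a bound for its degrees. We identify a graph $X$ with its vertex set, equipped with the path metric $d$. We write $B(x,r)$ for the closed ball of radius $r$ around $x$, and $N_r(A)$ for the closed $r$-neighborhood of $A\subseteq X$.

\begin{definition}\label{DefExpander}
Let $\eps>0$. A graph $X$ is an \emph{$\eps$-expander at all scales} if
\[|N_1(A)\cap B|\geq(1+\eps)|A|\]
for every ball $B\subseteq X$ and every $A\subseteq B$ with $|A|\leq|B|/2$. It is an \emph{expander at all scales} if this holds for some $\eps>0$.
\end{definition}

As the degrees are bounded, counting boundary edges instead of boundary vertices only changes $\eps$. The \emph{growth function} and the \emph{growth rate} of $X$ are
\[V(r)=\max_{x\in X}|B(x,r)|\ \text{ and }\ \lambda=\lim_{r\to\infty}V(r)^{1/r}.\]
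Since $V(r+s)\leq V(r)V(s)$ for all integers $r,s\geq0$, the limit exists and $V(r)\geq\lambda^r$ for all $r\in\N$. One says that a Cayley graph has \emph{purely exponential growth} if $V(r)/\lambda^r$ is bounded.

\subsection{Main results}
Our first obstruction involves nothing but volume, and it requires no symmetry.

\begin{theorem}\label{ThmGrowth}
Let $X$ be an $\eps$-expander at all scales. There are $C,p>0$, depending only on $\eps$ and $D$, such that
\[\big|\{s\in\N\mid V(s)\leq M\lambda^s\}\big|\leq CM^p\ \text{ for all }\ M\geq1.\]
In particular, $V(s)/\lambda^s\to\infty$ as $s\to\infty$.
\end{theorem}

The idea is to cut a very large ball into cells, according to the point at which a geodesic from the center crosses the sphere of radius $s$. If $V(s)\leq M\lambda^s$, a typical cell fills a definite fraction of a smaller ball. The expansion of that smaller ball then produces many pairs of nearby vertices whose geodesics part ways at depth about $s$. A vertex has only boundedly many vertices nearby, so this can happen for only boundedly many $s$.

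Our second obstruction is algebraic, and it applies to all generating sets at once. To state it, recall that a \emph{quasi-cocycle} for an orthogonal representation $\pi$ of a countable group $\Gamma$ on a Hilbert space $\cH$ is a map $q\colon\Gamma\to\cH$ such that
\[\sup_{x,y\in\Gamma}\|q(xy)-q(x)-\pi(x)q(y)\|<\infty.\]
The representation is \emph{mixing} if its matrix coefficients vanish at infinity. It has \emph{spectral gap} if there are a finite $E\subseteq\Gamma$ and $\eta>0$ such that $\max_{g\in E}\|\pi(g)v-v\|\geq\eta\|v\|$ for all $v\in\cH$.

\begin{definition}\label{DefClassE}
We let $\cE$ be the smallest class of countable groups which is closed under extensions, directed unions, and finite index overgroups, and which contains
\begin{enumerate}
\item every group which coarsely embeds into a Hilbert space, and
\item every group admitting an unbounded quasi-cocycle for a mixing representation with spectral gap.
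\end{enumerate}
\end{definition}

\begin{theorem}\label{ThmGroups}
Let $\Gamma\in\cE$ be infinite and finitely generated. Then no Cayley graph of $\Gamma$ with respect to a finite generating set is an expander at all scales.
\end{theorem}

Balls behave badly under passage to subgroups, so Theorem \ref{ThmGroups} is not proved by a direct induction. Instead, we replace the balls by exponentially damped measures and isolate four of their properties. These pass to quotients and to subgroups of uniformly positive mass (see Section \ref{SectionInterlude}).

The third obstruction is the most elementary one. In the terminology of \cite{DrutuMozesSapir}, it says that expanders at all scales are wide.

\begin{proposition}\label{PropWide}
If $X$ is an expander at all scales, then no asymptotic cone of $X$ has a cut point.
\end{proposition}

\subsection{Applications}
Theorem \ref{ThmGrowth} gives the following criterion.

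\begin{corollary}\label{CorGrowth}
A graph is not an expander at all scales if
\[\liminf_{s\to\infty}V(s)/\lambda^s<\infty\ \text{ or }\ V(s)=s^{o(1)}\lambda^s.\]
\end{corollary}

This covers every Cayley graph of purely exponential growth. It also covers the graphs of pinched exponential growth studied by Benjamini and Schramm (\cite{BenjaminiSchramm}), that is, those in which $|B(x,s)|$ is uniformly comparable to $a^s$ for some $a>1$. From the other two results we obtain:

\begin{corollary}\label{CorGroups}
Let $\Gamma$ be an infinite finitely generated group. Benjamini's conjecture holds for all Cayley graphs of $\Gamma$ in each of the following cases.
\begin{enumerate}
\item\label{ItemSeries} $\Gamma$ has a finite subnormal series in which every factor is acylindrically hyperbolic, has positive first $\ell^2$-Betti number, or coarsely embeds into a Hilbert space.
\item\label{ItemOsajda} $\Gamma$ is obtained by finitely many direct products and restricted wreath products from exact groups and Osajda's groups containing expanders.
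\item\label{ItemLacunary} $\Gamma$ is lacunary hyperbolic.
\end{enumerate}
\end{corollary}

Let us indicate what is left out. The exponent $p$ in Theorem \ref{ThmGrowth} depends on $\eps$, so the theorem does not exclude growth of order $s^a\lambda^s$ with $a>0$. Moreover, our proof of Theorem \ref{ThmGroups} gives no information about arbitrary subgroups of groups in $\cE$. Every finitely generated group is such a subgroup, so this would amount to the whole conjecture for Cayley graphs.

\section{Basics on expanders at all scales}\label{SectionBasics}

This section collects the consequences of expansion which we need and proves Proposition \ref{PropWide}. We will often use that $|N_1(A)|\leq(D+1)|A|$ for all finite $A$, so that $|B(x,r)|\leq(D+1)^r$.

\subsection{Concentration}
Given $\eps>0$ and $\alpha\in(0,1)$, we let
\begin{equation}\label{EqEll}
\ell(\alpha)=2\Big\lceil\frac{\log(1/\alpha)}{\log(1+\eps)}\Big\rceil.
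\end{equation}
Both parts of the next lemma are standard.

\begin{lemma}\label{LemmaConcentration}
Let $X$ be an $\eps$-expander at all scales.
\begin{enumerate}
\item\label{ItemConc} If $B$ is a ball and $A,A'\subseteq B$ both have at least $\alpha|B|$ elements, then $d(A,A')\leq\ell(\alpha)$.
\item\label{ItemExp} We have $|B(x,r)|\geq(1+\eps)^r$ for all $x\in X$ and all $r\in\N$. In particular, $\lambda\geq1+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ItemConc} Let $k=\ell(\alpha)/2$, $A_0=A$, and $A_{i+1}=N_1(A_i)\cap B$. If $|A_k|\leq|B|/2$, then Definition \ref{DefExpander} applies to each of $A_0,\ldots,A_{k-1}$. This gives $|A_k|\geq(1+\eps)^k\alpha|B|\geq|B|$, which is absurd. So $N_k(A)$ contains more than half of $B$. The same is true of $N_k(A')$, and the two sets meet.

\eqref{ItemExp} As $X$ is infinite and connected, each finite $A\subseteq X$ lies in a ball of size at least $2|A|$. Hence $|N_1(A)|\geq(1+\eps)|A|$, and we conclude by induction on $r$.
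\end{proof}

We also record a simple way of dividing a sum.

\begin{lemma}\label{LemmaSplit}
Let $(a_i)_i$ be a finite or countable family of nonnegative numbers with sum $a\in(0,\infty)$. If $a_i\leq a/3$ for all $i$, then the family can be divided into two parts, each with sum at least $a/3$.
\end{lemma}

\begin{proof}
The first partial sum which is at least $a/3$ is at most $2a/3$.
\end{proof}

\subsection{Detours and asymptotic cones}
Concentration can be propagated along a chain of overlapping balls. This produces short paths around any obstacle of small volume.

\begin{lemma}\label{LemmaDetour}
Let $X$ be an $\eps$-expander at all scales. There are $\delta,C,r_0>0$ with the following property. If $x,y,o\in X$ and $r=d(o,\{x,y\})\geq r_0$, then $x$ and $y$ are joined by a path of length at most $Cd(x,y)$ which avoids $B(o,\delta r)$.
\end{lemma}

\begin{proof}
Let $\alpha=(D+1)^{-2}/3$ and $L=\ell(\alpha)$, and pick $\delta\in(0,1/8]$ with $(D+1)^{2\delta}<(1+\eps)^{1/2}$. Pick $r_0\geq2$ so that
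\begin{equation}\label{EqRzero}
L\leq\delta r\ \text{ and }\ (D+1)^{2\delta r}\leq\alpha(1+\eps)^{\lfloor r/2\rfloor}\ \text{ for all }\ r\geq r_0.
\end{equation}
We show that $C=3L$ works. Let $t=d(x,y)$. If $t\leq r/2$, any geodesic from $x$ to $y$ will do, so suppose that $t>r/2$.

Let $m=\lfloor r/2\rfloor$ and let $x=w_0,\ldots,w_t=y$ be a geodesic. Denote by $B_0,\ldots,B_N$ the balls
\[B(x,0),\ldots,B(x,m),B(w_1,m),\ldots,B(y,m),\ldots,B(y,0),\]
so that $N=2m+t\leq3t$. For all $i<N$ we have
\begin{equation}\label{EqOverlap}
|B_i\cap B_{i+1}|\geq3\alpha\max\{|B_i|,|B_{i+1}|\}.
\end{equation}
For concentric balls this is clear. For the others, $B(w_j,m)$ and $B(w_{j+1},m)$ both contain $B(w_j,m-1)$ and are contained in $B(w_j,m+1)$.

Let $U=X\setminus B(o,2\delta r)$. Then $|B_i\setminus U|\leq\alpha|B_i|$ for all $i$. Indeed, the balls in our list which are centered at $x$ or $y$ lie in $U$, and for those of radius $m$ we use \eqref{EqRzero} and Lemma \ref{LemmaConcentration}\eqref{ItemExp}. Define
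\[A_0=\{x\}\ \text{ and }\ A_{i+1}=N_L(A_i)\cap B_{i+1}\cap U.\]
We check by induction that $|B_i\setminus A_i|\leq2\alpha|B_i|$. This holds for $i=0$. If it holds for $i$, then \eqref{EqOverlap} gives $|A_i\cap B_{i+1}|\geq\alpha|B_{i+1}|$. Lemma \ref{LemmaConcentration}\eqref{ItemConc} then shows that $|B_{i+1}\setminus N_L(A_i)|<\alpha|B_{i+1}|$, and the bound for $i+1$ follows.

As $B_N=\{y\}$ and $2\alpha<1$, we get $y\in A_N$. So one can go from $x$ to $y$ by $N$ jumps of length at most $L$ between points of $U$. Filling in the jumps with geodesics gives a path of length at most $3Lt$. It avoids $B(o,\delta r)$ because $L\leq\delta r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropWide}]
Consider an asymptotic cone of $X$ with scaling factors $d_n\to\infty$, and three distinct points in it represented by $(x_n)_n$, $(y_n)_n$, and $(o_n)_n$. Along the ultrafilter, both $d(x_n,y_n)/d_n$ and $d(o_n,\{x_n,y_n\})/d_n$ have finite positive limits. Parametrize the paths given by Lemma \ref{LemmaDetour} by $[0,1]$ at constant speed. After rescaling, they are uniformly Lipschitz and stay uniformly far from $o_n$. Their ultralimit is a path which joins the first two points and misses the third.
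\end{proof}

\section{Counting scales}\label{SectionGrowth}

We now turn to Theorem \ref{ThmGrowth}. The first step is to find a radius below which the volume drops at the full exponential rate. This is done by the familiar device of choosing a record value of a weighted sequence.

\begin{lemma}\label{LemmaRecord}
Let $X$ be a graph and $n\in\N$. There are arbitrarily large $R\in\N$ such that
\[V(R-s)\leq2\lambda^{-s}V(R)\ \text{ for all }\ s\in\{0,\ldots,n\}.\]
\end{lemma}

\begin{proof}
Pick $\theta\in(0,\lambda)$ with $(\lambda/\theta)^n\leq2$. As $V(R)\geq\lambda^R$, the sequence $V(R)\theta^{-R}$ tends to infinity, so infinitely many of its terms are at least as large as all earlier ones. For such an index $R\geq n$ and for $s\leq n$, we have $V(R-s)\leq\theta^{-s}V(R)\leq2\lambda^{-s}V(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGrowth}]
Fix $M\geq1$ and a nonempty finite set $I\subseteq\N$ such that $V(s)\leq M\lambda^s$ for all $s\in I$. Let
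\[k=\Big\lceil\frac{\log(24M)}{\log(1+\eps)}\Big\rceil,\quad L=\ell\Big(\frac1{48M}\Big),\ \text{ and }\ n=k+\max I.\]
By Lemma \ref{LemmaConcentration}\eqref{ItemExp}, $\lambda^k\geq24M$. Take $R\geq n$ as in Lemma \ref{LemmaRecord} and so large that $V(R)\geq2V(n)$. Pick $z\in X$ with $|B(z,R)|=V(R)$ and let
\[Y=\{u\in X\mid n\leq d(z,u)\leq R\}.\]
Then $|Y|\geq V(R)/2$.

For each vertex $u\neq z$, choose a neighbor of $u$ which is closer to $z$ and call it the parent of $u$. For $w\in X$ with $s=d(z,w)\leq n$, let $Y_w$ be the set of all $u\in Y$ whose path of successive parents from $u$ to $z$ passes through $w$. We call $Y_w$ a \emph{cell of level $s$}. The cells of a given level partition $Y$, and these partitions become finer as the level increases. Moreover, $Y_w\subseteq B(w,R-s)$, so our choice of $R$ gives
\begin{equation}\label{EqCell}
|Y_w|\leq|B(w,R-s)|\leq4\lambda^{-s}|Y|.
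\end{equation}

Given $s\in I$, say that $u\in Y$ is \emph{$s$-split} if there is $v\in Y$ with $d(u,v)\leq L$ such that $u$ and $v$ lie in the same cell of level $s$ but in different cells of level $s+k$.

\begin{claim}\label{ClaimMany}
For each $s\in I$, at least $|Y|/12$ vertices are $s$-split.
\end{claim}

\begin{proof}
Call a cell $Y_w$ of level $s$ \emph{heavy} if $|Y_w|\geq\lambda^{-s}|Y|/(2M)$. There are at most $V(s)\leq M\lambda^s$ cells of level $s$, so the heavy ones cover at least half of $Y$.

Fix a heavy cell $Y_w$. By \eqref{EqCell}, each cell of level $s+k$ has size at most
\[4\lambda^{-s-k}|Y|\leq\frac{\lambda^{-s}|Y|}{6M}\leq\frac{|Y_w|}3.\]
Hence Lemma \ref{LemmaSplit} gives a partition $Y_w=A\sqcup A'$ into unions of cells of level $s+k$, with $|A|,|A'|\geq|Y_w|/3$. Using \eqref{EqCell} again,
\[\frac{|Y_w|}6\geq\frac{\lambda^{-s}|Y|}{12M}\geq\frac{|B(w,R-s)|}{48M}.\]
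The subsets $A\setminus N_L(A')$ and $A'$ of $B(w,R-s)$ are at distance greater than $L$. By Lemma \ref{LemmaConcentration}\eqref{ItemConc}, the first of them must have fewer than $|Y_w|/6$ elements. So $|A\cap N_L(A')|\geq|Y_w|/6$, and every vertex of this set is $s$-split. Summing over the heavy cells proves the claim.
\end{proof}

\begin{claim}\label{ClaimFew}
Each $u\in Y$ is $s$-split for at most $k(D+1)^L$ values of $s\in I$.
\end{claim}

\begin{proof}
For $v\in Y$, let $j(v)\leq n$ be the largest level at which $u$ and $v$ lie in the same cell. If $v$ witnesses that $u$ is $s$-split, then $s\leq j(v)<s+k$. So each $v$ is a witness for at most $k$ values of $s$, and there are at most $(D+1)^L$ vertices within distance $L$ of $u$.
\end{proof}

Count the pairs $(u,s)$ for which $u$ is $s$-split. Claims \ref{ClaimMany} and \ref{ClaimFew} give
\[|I|\leq12k(D+1)^L.\]
Let $a=2\log(D+1)/\log(1+\eps)$. By \eqref{EqEll}, $(D+1)^L\leq(D+1)^2(48M)^a$. Also, $k/M$ is bounded by a constant depending only on $\eps$. Therefore $|I|\leq CM^{a+1}$, where $C$ depends only on $\eps$ and $D$. As $I$ was arbitrary, the theorem holds with $p=a+1$.
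\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGrowth}]
Suppose that the graph is an expander at all scales. The first condition is excluded by the last assertion of Theorem \ref{ThmGrowth}. Under the second condition, for all large $n$ we have $V(s)\leq n^{1/(2p)}\lambda^s$ for all $s\leq n$. The theorem then gives $n\leq Cn^{1/2}$ for all large $n$, a contradiction.
\end{proof}

\section{Interlude: concentrated measures on groups}\label{SectionInterlude}

We now leave graphs aside and study sequences of probability measures on countable groups. No finite generation is assumed here, since the kernel of an extension need not be finitely generated.

\begin{definition}\label{DefAdmissible}
A sequence $(\mu_n)_{n\geq1}$ of probability measures on a countable group $\Gamma$ is \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\mu_n(x^{-1})=\mu_n(x)$ for all $n$ and all $x\in\Gamma$.
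\item\label{A2} For each $g\in\Gamma$ there is $c_g\geq1$ such that, for all $n$ and all $x\in\Gamma$,
\[c_g^{-1}\mu_n(x)\leq\mu_n(gx)\leq c_g\mu_n(x).\]
\item\label{A3} There is $\kappa\geq1$ such that $\kappa^{-1}\mu_n\leq\mu_{n+1}\leq\kappa\mu_n$ for all $n$.
\item\label{A4} For each $\alpha>0$ there is a finite $F_\alpha\subseteq\Gamma$ such that, for all $n$ and all $A,A'\subseteq\Gamma$,
\[\mu_n(A),\mu_n(A')\geq\alpha\ \text{ implies }\ AF_\alpha\cap A'\neq\emptyset.\]
\end{enumerate}
The sequence is \emph{anchored} if $\inf_n\mu_n(e)>0$. We let $\cC$ be the class of countable groups on which every admissible sequence is anchored.
\end{definition}

Condition \ref{A4} is a form of the measured asymptotic expansion of Li, \v{S}pakula, and Zhang (\cite{LiSpakulaZhang}). By itself it is no obstruction, since it is satisfied by the uniform measures on a sequence of expanders embedded in a Cayley graph. What we exploit is its combination with the other three conditions.

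\begin{assumption}\label{Assumption}
In this section, $\Gamma$ is a countable group and $(\mu_n)_n$ is an admissible sequence on it. The constants $c_g$ and $\kappa$ and the sets $F_\alpha$ are as in Definition \ref{DefAdmissible}. All Hilbert spaces are real.
\end{assumption}

\subsection{Permanence properties}

\begin{lemma}\label{LemmaSubgroup}
Under Assumption \ref{Assumption}, let $H\in\cC$ be a subgroup of $\Gamma$ with $\inf_n\mu_n(H)>0$. Then $(\mu_n)_n$ is anchored.
\end{lemma}

\begin{proof}
Let $a=\inf_n\mu_n(H)$ and let $\nu_n$ be $\mu_n$ conditioned on $H$. Then $(\nu_n)_n$ satisfies \ref{A1} and \ref{A2}, and it satisfies \ref{A3} with $\kappa^2$. If $A,A'\subseteq H$ have $\nu_n$-measure at least $\alpha$, they have $\mu_n$-measure at least $a\alpha$. So $xf=y$ for some $x\in A$, $y\in A'$, and $f\in F_{a\alpha}$, and necessarily $f\in H$. This gives \ref{A4} with the set $F_{a\alpha}\cap H$. Hence $(\nu_n)_n$ is anchored, and $\mu_n(e)\geq a\nu_n(e)$.
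\end{proof}

\begin{proposition}\label{PropPermanence}
The class $\cC$ is closed under extensions, directed unions, and finite index overgroups.
\end{proposition}

\begin{proof}
Let $(\mu_n)_n$ be admissible on $\Gamma$. In each case we find a subgroup to which Lemma \ref{LemmaSubgroup} applies.

Suppose that $H$ is a normal subgroup with $H,\Gamma/H\in\cC$. The images of the $\mu_n$ in $\Gamma/H$ form an admissible sequence: \ref{A1}--\ref{A3} follow by summing over cosets, and \ref{A4} holds with the images of the sets $F_\alpha$. This sequence is therefore anchored, which means that $\inf_n\mu_n(H)>0$.

Suppose that $H\in\cC$ has finite index, say $\Gamma=g_1H\cup\ldots\cup g_mH$. Then \ref{A2} gives $1\leq(c_{g_1}+\ldots+c_{g_m})\mu_n(H)$ for all $n$.

Finally, suppose that $\Gamma$ is a directed union of subgroups in $\cC$. Let $\alpha=1/(3\kappa)$ and let $H$ be one of those subgroups which contains $F_\alpha$. A union of left cosets of $H$ is invariant under right multiplication by $F_\alpha$. So, by \ref{A4}, two disjoint such unions cannot both have $\mu_n$-measure at least $\alpha$. By Lemma \ref{LemmaSplit}, for each $n$ there is a coset $x_nH$ with $\mu_n(x_nH)\geq1/3$. By \ref{A3}, $\mu_{n+1}(x_nH)\geq\alpha$, and hence $x_nH=x_{n+1}H$. Thus all these cosets equal $x_1H$, and $\mu_n(H)\geq1/(3c_{x_1})$ for all $n$.
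\end{proof}

\subsection{Maps into Hilbert space}
We first show that atoms of definite size cannot drift to infinity.

\begin{lemma}\label{LemmaAtoms}
Under Assumption \ref{Assumption}, suppose that there are $a>0$ and $x_n\in\Gamma$ with $\mu_n(x_n)\geq a$ for all $n$. Then $(\mu_n)_n$ is anchored.
\end{lemma}

\begin{proof}
Let $F=F_{a/\kappa}$. Applying \ref{A4} to singletons, and using \ref{A3} and \ref{A1} respectively, we get
\begin{equation}\label{EqAtoms}
x_n^{-1}x_{n+1}\in F\ \text{ and }\ x_n^2\in F\ \text{ for all }\ n.
\end{equation}
So all $x_n$ belong to the subgroup $H$ generated by the finite set $T=F\cup\{x_1\}$. For $t\in T$ we have $\mu_n(tx_n)\geq a/c_t$, and hence $x_n^{-1}tx_n\in F_{a/c_t}$. It follows that the $x_n$ induce only finitely many inner automorphisms of $H$. We may therefore write $x_n=r_nz_n$, where the $r_n$ range over a finite subset of $H$ and each $z_n$ is central in $H$.

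By \eqref{EqAtoms}, both $z_n^{-1}z_{n+1}$ and $z_n^2$ take finitely many values. The first fact shows that the $z_n$ lie in a finitely generated abelian group. In such a group squaring has finite kernel, so the second fact shows that the $z_n$ take finitely many values. Hence so do the $x_n$. As $\mu_n(e)\geq a/c_{x_n}$, the sequence is anchored.
\end{proof}

Lipschitz maps from expanders into Hilbert space concentrate near a point. The next lemma is a version of this classical fact under hypothesis \ref{A4}; see \cite{KhukhroEtAl} for related results on asymptotic expanders. We give a direct proof by random cuts.

\begin{lemma}\label{LemmaHilbert}
Under Assumption \ref{Assumption}, let $\Phi$ be a map from $\Gamma$ to a Hilbert space such that
\begin{equation}\label{EqCoarse}
\sup_{x\in\Gamma}\|\Phi(xf)-\Phi(x)\|<\infty\ \text{ for all }\ f\in\Gamma.
\end{equation}
Then there are $r>0$ and $y_n\in\Gamma$ such that
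\[\mu_n\big(\{x\in\Gamma\mid\|\Phi(x)-\Phi(y_n)\|\leq r\}\big)\geq1/2\ \text{ for all }\ n.\]
\end{lemma}

\begin{proof}
Let $\alpha=1/32$ and $F=F_\alpha$, and pick $\theta>0$ with
\[\theta\sum_{f\in F}\sup_{x\in\Gamma}\|\Phi(xf)-\Phi(x)\|\leq\alpha.\]
Let $(W_x)_{x\in\Gamma}$ be a centered Gaussian family with $\E W_xW_y=\langle\Phi(x),\Phi(y)\rangle$, and let $U$ be independent of it and uniform on $[0,2)$. Consider the random sets
\[A=\{x\in\Gamma\mid\theta W_x+U\in[0,1)+2\Z\}\ \text{ and }\ A^\circ=\{x\in A\mid xF\subseteq A\}.\]
Averaging over $U$ first, we see that exactly one of $x$ and $y$ belongs to $A$ with probability $\psi(\theta\|\Phi(x)-\Phi(y)\|)$, where
\[\psi(t)=\E\dist(tW,2\Z)\]
and $W$ is a standard Gaussian. We have $\psi(t)\leq t$. Also, $\psi(t)\to1/2$ as $t\to\infty$, since $tW$ becomes equidistributed modulo $2$. Pick $r>0$ such that $\psi(\theta t)\geq1/4$ for all $t>r$.

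Fix $n$. By a union bound over $F$ and our choice of $\theta$, $\E\mu_n(A\setminus A^\circ)\leq\alpha$. As $A^\circ F\subseteq A$, condition \ref{A4} shows that $A^\circ$ or $\Gamma\setminus A$ has measure less than $\alpha$. In both cases
\[\mu_n(A)\mu_n(\Gamma\setminus A)\leq\alpha+\mu_n(A\setminus A^\circ).\]
Taking expectations,
\[\sum_{x,y\in\Gamma}\mu_n(x)\mu_n(y)\psi(\theta\|\Phi(x)-\Phi(y)\|)=2\E\big[\mu_n(A)\mu_n(\Gamma\setminus A)\big]\leq4\alpha.\]
Hence the pairs $(x,y)$ with $\|\Phi(x)-\Phi(y)\|>r$ have $\mu_n\otimes\mu_n$-measure at most $16\alpha=1/2$. Fubini's theorem now provides $y_n$.
\end{proof}

Recall that $\Phi$ is a \emph{coarse embedding} if it satisfies \eqref{EqCoarse} and the set
\[E_r=\{y^{-1}x\mid x,y\in\Gamma\text{ and }\|\Phi(x)-\Phi(y)\|\leq r\}\]
is finite for each $r>0$.

\begin{proposition}\label{PropEmbeddable}
Every countable group which coarsely embeds into a Hilbert space belongs to $\cC$.
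\end{proposition}

\begin{proof}
Let $(\mu_n)_n$ be admissible and apply Lemma \ref{LemmaHilbert} to a coarse embedding. Then $\mu_n(y_nE_r)\geq1/2$, so each $\mu_n$ has an atom of mass at least $1/(2|E_r|)$. We conclude by Lemma \ref{LemmaAtoms}.
\end{proof}

\subsection{Quasi-cocycles}
A quasi-cocycle may be bounded on a large set, and that set may contain expanders. So Lemma \ref{LemmaHilbert} no longer produces atoms. Instead we use first the spectral gap and then mixing. This order of steps is familiar from the use of quasi-cocycles in deformation/rigidity theory (see, e.g., \cite{ChifanSinclair}).

\begin{proposition}\label{PropQuasi}
Every countable group which admits an unbounded quasi-cocycle for a mixing representation with spectral gap belongs to $\cC$.
\end{proposition}

\begin{proof}
Let $\pi$ be such a representation of $\Gamma$, let $q$ be an unbounded quasi-cocycle, and let
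\[\Delta=\sup_{x,y\in\Gamma}\|q(xy)-q(x)-\pi(x)q(y)\|.\]
Expanding $q(xf)$ and $q(gy)$, we see that
\begin{equation}\label{EqSquare}
xf=gy\ \text{ implies }\ \|q(x)+\pi(x)q(f)-q(g)-\pi(g)q(y)\|\leq2\Delta.
\end{equation}
Let $(\mu_n)_n$ be admissible.

\begin{claim}\label{ClaimBounded}
There is $K>0$ such that $A=\{x\in\Gamma\mid\|q(x)\|\leq K\}$ satisfies $\mu_n(A)\geq1/2$ for all $n$.
\end{claim}

\begin{proof}
As $\|q(xf)-q(x)\|\leq\|q(f)\|+\Delta$, Lemma \ref{LemmaHilbert} applies to $q$. So there are $r>0$ and vectors $v_n$ such that
\[A_n=\{x\in\Gamma\mid\|q(x)-v_n\|\leq r\}\]
has $\mu_n$-measure at least $1/2$. Fix $g\in\Gamma$ and let $F=F_{1/(2c_g)}$. By \ref{A2}, $\mu_n(gA_n)\geq1/(2c_g)$, so \ref{A4} gives $x,y\in A_n$ and $f\in F$ with $xf=gy$. By \eqref{EqSquare},
\[\|v_n-\pi(g)v_n\|\leq2r+2\Delta+\|q(g)\|+\max_{f\in F}\|q(f)\|.\]
The right-hand side does not depend on $n$. Letting $g$ range over the finite set in the definition of spectral gap, we conclude that $\sup_n\|v_n\|<\infty$. Take $K=r+\sup_n\|v_n\|$.
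\end{proof}

Suppose that $(\mu_n)_n$ is not anchored. By \ref{A2}, there is then a subsequence along which the measure of every finite set tends to zero. Fix $g\in\Gamma$, and let $\alpha=1/(4c_g)$. As $\pi$ is mixing, there is a finite $E\subseteq\Gamma$ such that
\[|\langle\pi(x)q(f),q(g)\rangle|\leq1\ \text{ for all }\ x\in\Gamma\setminus E\ \text{ and all }\ f\in F_\alpha.\]
Pick $n$ with $\mu_n(E)\leq1/4$. By Claim \ref{ClaimBounded}, both $A\setminus E$ and $gA$ have $\mu_n$-measure at least $\alpha$. So $xf=gy$ for some $x\in A\setminus E$, $y\in A$, and $f\in F_\alpha$. By \eqref{EqSquare},
\[\|q(g)-\pi(x)q(f)\|\leq2K+2\Delta.\]
Taking the inner product with $q(g)$ gives
\[\|q(g)\|^2\leq(2K+2\Delta)\|q(g)\|+1.\]
Since $K$ and $\Delta$ do not depend on $g$, the quasi-cocycle is bounded, a contradiction.
\end{proof}

Propositions \ref{PropPermanence}, \ref{PropEmbeddable}, and \ref{PropQuasi} together yield the outcome of this section.

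\begin{theorem}\label{ThmInterlude}
The class $\cE$ is contained in $\cC$.\qed
\end{theorem}

\section{Applications: Cayley graphs}\label{SectionApplications}

It remains to connect Section \ref{SectionInterlude} with balls. In this section, $\Gamma$ is an infinite group with a finite symmetric generating set $S$ and word length $|\cdot|$. Its Cayley graph has edges $\{x,xs\}$ for $s\in S$, so that $d(x,y)=|x^{-1}y|$. We let $D=|S|$ and $B_n=B(e,n)$.

\subsection{From balls to admissible sequences}
The uniform measures on balls do not satisfy \ref{A2} or \ref{A3}, because they have finite support. We correct this by giving them exponential tails.

\begin{proposition}\label{PropBalls}
If the Cayley graph of $(\Gamma,S)$ is an expander at all scales, then $\Gamma$ carries an admissible sequence which is not anchored.
\end{proposition}

\begin{proof}
Let $b=2(D+1)$ and define
\[w_n(x)=b^{-\max\{|x|-n,0\}},\quad Z_n=\sum_{x\in\Gamma}w_n(x),\ \text{ and }\ \mu_n=w_n/Z_n.\]
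Since $|B_{n+i}|\leq(D+1)^i|B_n|$, we have
\[\sum_{|x|>n+j}w_n(x)\leq\sum_{i>j}2^{-i}|B_n|=2^{-j}|B_n|\ \text{ for all }\ j\geq0.\]
Hence $|B_n|\leq Z_n\leq2|B_n|$, and
\begin{equation}\label{EqTail}
\max_{x\in\Gamma}\mu_n(x)\leq1/|B_n|\ \text{ and }\ \mu_n(\Gamma\setminus B_{n+j})\leq2^{-j}.
\end{equation}
As $\Gamma$ is infinite, the first inequality shows that $(\mu_n)_n$ is not anchored.

Condition \ref{A1} holds because $|x^{-1}|=|x|$. Condition \ref{A2} holds with $c_g=b^{|g|}$ because $|gx|$ and $|x|$ differ by at most $|g|$. Condition \ref{A3} holds with $\kappa=b$ because $w_n\leq w_{n+1}\leq bw_n$.

For \ref{A4}, fix $\alpha\in(0,1]$ and pick $j$ with $2^{-j}\leq\alpha/2$. If $\mu_n(A)\geq\alpha$, then \eqref{EqTail} gives
\[|A\cap B_{n+j}|\geq\frac\alpha2|B_n|\geq\alpha'|B_{n+j}|,\ \text{ where }\ \alpha'=\frac{\alpha}{2(D+1)^j}.\]
By Lemma \ref{LemmaConcentration}\eqref{ItemConc}, any two such sets are at distance at most $\ell(\alpha')$. So we may take $F_\alpha=B_{\ell(\alpha')}$.
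\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGroups}]
By Theorem \ref{ThmInterlude}, every admissible sequence on $\Gamma$ is anchored. The result follows from Proposition \ref{PropBalls}.
\end{proof}

\subsection{Groups containing expanders}
We use the following published results.
\begin{enumerate}[label=(\alph*)]
\item\label{FactAH} An acylindrically hyperbolic group $\Lambda$ is nonamenable and admits an unbounded quasi-cocycle into $\ell^2(\Lambda)$ (\cite{HullOsin}; see also \cite[Section 8]{Osin2016}).
\item\label{FactBetti} A countable group $\Lambda$ with positive first $\ell^2$-Betti number is nonamenable and admits an unbounded cocycle into $\ell^2(\Lambda)$ (see \cite[Section 2]{PetersonThom}).
\item\label{FactGS} A group defined by a $Gr(7)$-labelled graph with finite components is virtually cyclic or acylindrically hyperbolic (\cite{GruberSisto}).
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{CorGroups}]
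\eqref{ItemSeries} The regular representation of a countable group is mixing, and it has spectral gap when the group is nonamenable. By \ref{FactAH} and \ref{FactBetti}, every factor of the series belongs to $\cE$. Hence so does $\Gamma$, and Theorem \ref{ThmGroups} applies.

\eqref{ItemOsajda} Osajda's groups containing expanders are defined by graphical small cancellation labellings of sequences of finite graphs (\cite{Osajda2020}), and they are not virtually cyclic. By \ref{FactGS} they are acylindrically hyperbolic, so they belong to $\cE$. Exact groups coarsely embed into Hilbert space, so they belong to $\cE$ too. A direct product is an extension. The base of a restricted wreath product is a directed union of finite direct powers. Thus $\cE$ is closed under both operations, and Theorem \ref{ThmGroups} applies again.

\eqref{ItemLacunary} By definition, some asymptotic cone of $\Gamma$ is an $\R$-tree (\cite{OlshanskiiOsinSapir}). This tree has more than one point since $\Gamma$ is infinite, so it has a cut point. Changing the finite generating set changes the cone by a homeomorphism. The result follows from Proposition \ref{PropWide}.
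\end{proof}

\end{document}
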